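\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\Dh}{{\mathfrak h}}
\newcommand{\Dk}{{\mathfrak k}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Folds of the discrete Laplace ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Darboux transformations of arbitrary order from a discrete Laplace equation
to its adjoint are studied. If the Laplace sequence does not break off, every
regular even transformation comes from a discrete Moutard equation and every
regular odd one from a discrete Goursat equation. The number of L\'evy
transformations needed for the reduction is found and shown to be optimal.
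\end{abstract}

\section{Notation}
Functions are real and are defined on ${\mathbb Z}^2\ni m=(m_1,m_2)$.
A function without zeros is a \emph{unit}. The shifts are $T_1$ and $T_2$, and
we write $f_{(\pm i)}=T_i^{\pm1}f$, $f_{(12)}=T_1T_2f$ and
$\Diamond f=ff_{(12)}/(f_{(1)}f_{(2)})$.

An \emph{operator} is a finite sum $X=\sum x_{ij}T_1^iT_2^j$. Its
\emph{stencil} is the set of $(i,j)$ with $x_{ij}\not\equiv0$, its adjoint is
$X^\dagger=\sum T_1^{-i}T_2^{-j}\circ x_{ij}$, and
$X_{(\pm1)}=T_1^{\pm1}XT_1^{\mp1}$. An operator free of $T_1$ is
\emph{vertical}. A vertical operator is \emph{proper} if its highest and lowest
coefficients are units; it can then be cancelled from either side of an
identity. Division with remainder shows that a vertical operator which
annihilates a unit $y$ has the right factor $T_2-y_{(2)}/y$.

The four lattice directions are $\nu=1,\bar1,2,\bar2$. We put
$m_{\bar i}=-m_i$ and $\hat m=(m_1,m_{\bar1},m_2,m_{\bar2})$. For
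$p=(p_1,p_{\bar1},p_2,p_{\bar2})$ the sum of the components is $|p|$, and
$\bar p=(p_{\bar1},p_1,p_{\bar2},p_2)$. Inequalities are componentwise.
The largest $\nu$-coordinate on the stencil of $X$ is $\deg_\nu X$, and the
terms attaining it form the \emph{$\nu$-edge} of $X$.

\section{Introduction}
The discrete Laplace equation
\begin{equation}\label{L}
\LL\psi=0,\qquad \LL=T_1T_2-\alpha T_1-\beta T_2-\gamma ,
\end{equation}
and its adjoint $\LL^\dagger\phi=0$ provide the data of the fundamental
transformation of quadrilateral lattices \cite{DSM}. The standard reductions of
that transformation rest on a rule that turns solutions of one of these
equations into solutions of the other \cite{DN}. We call an operator $R$ that
sends solutions of $\LL$ to solutions of $\LL^\dagger$ a \emph{fold} of $\LL$,
and we ask which equations have one.

Following Athorne's treatment of the continuous case, Nieszporski \cite{N}
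joined the Laplace sequences \cite{DoliwaL,ND,AS} of $\LL$ and $\LL^\dagger$
into a ladder. In terms of the gauge invariants
\begin{equation}
n=\frac{\alpha\beta_{(1)}}{\gamma_{(1)}},\qquad
\kappa=\frac{\beta\alpha_{(2)}}{\gamma_{(2)}}
\end{equation}
he examined two cases on it. These are the \emph{discrete Moutard equation}
\cite{NS} and the \emph{discrete Goursat equation} \cite{DS}, defined
respectively by
\begin{equation}\label{MG}
nn_{(2)}=\kappa\kappa_{(1)},\qquad\qquad n^{\uparrow}=\kappa ,
\end{equation}
where the arrow denotes the Laplace transform. In the Goursat case the ladder
closes on itself. The Moutard equation, unlike its continuous prototype,
differs from its adjoint, although a first order operator maps it there.

Both cases have since been developed, as B- and C-quadrilateral lattices
\cite{DoliwaB,DoliwaC} and as Koenigs nets \cite{DoliwaK,BS,AF}. The Moutard
condition is also known to be exactly what allows \eqref{L} to be restricted to
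a five-point scheme on a sublattice \cite{DGNS}. These works concern particular
constraints of low order. For transformations of any order there are the
theorems of Shemyakova \cite{Shem} and, on the lattice, of Smirnov
\cite{Smirnov}, which split a Darboux transformation into first order steps.
They do not identify the intermediate equations, and we know of no earlier
converse to the observations of \cite{N}.

Here we prove such a converse for equations whose Laplace sequence does not
break off. Every fold is the sum of an even and an odd one, for which
$\LL^\dagger R$ can be made self-adjoint and skew-adjoint respectively. A fold
is regular if its extreme coefficients have no zeros, and its index is then the
number of independent solutions that it annihilates. The results are as follows.
\begin{itemize}
\item A regular even fold has index $2r\ge2$ and is reduced, by Laplace
transformations and $r-1$ L\'evy transformations, to the fold of a Moutard
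equation. A regular odd fold has index $2r\ge0$ and is reduced, with $r$ L\'evy
transformations, to the fold of a Goursat equation (Theorem \ref{T1}). The
folds found in \cite{N} are the lowest cases.
\item Every $r$ occurs, and the number of steps cannot be lowered
(Theorem \ref{T2}).
\item If the coefficients lie in a shift-invariant field, for example a field of
meromorphic functions, regularity is automatic. An equation is then joined to
its adjoint by some chain of Darboux transformations if and only if it is joined
to a Moutard or a Goursat equation (Theorem \ref{T3}).
\end{itemize}

In section \ref{ORD} we attach four orders to every local expression in $\psi$.
They imitate the orders of poles at the four marked points of Krichever's
algebro-geometric solutions \cite{Kri}. Laplace and L\'evy transformations are
treated in section \ref{LEVY} and adjoints in section \ref{ADJ}. The main step
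is the descent of section \ref{DESC}. It combines Witt's reduction of a
quadratic form along an isotropic vector with the classical symmetric
factorization of an ordinary operator. Its two end points are identified in
sections \ref{MOUT} and \ref{GOUR}, and the theorems are obtained in sections
\ref{CLASS} and \ref{CHAIN}.

\section{Discrete Laplace equation. Orders.}\label{ORD}
A \emph{Laplace operator} has the four vertices of a unit square as its stencil
and units as its coefficients. Left multiplication by a monomial brings it to
the form \eqref{L}, that is
\begin{equation}
\LL=AT_1-B,\qquad A=T_2-\alpha,\qquad B=\beta T_2+\gamma ,
\end{equation}
and this form is assumed whenever these letters appear. Every edge of $\LL$ is
a binomial with unit coefficients. Therefore, in $X\LL$ and in $\LL X$, edges
multiply and degrees add, and $\LL$ can be cancelled.

A \emph{cross} is the union of a row and a column. Arbitrary values on a cross
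extend to exactly one solution of \eqref{L}. Modulo left multiples of $\LL$,
any operator reduces to one whose stencil lies on the cross through the origin.
Hence $X$ annihilates all solutions if and only if $X=Y\LL$, and we then write
$X\equiv0$. A vertical operator with $X\equiv0$ is zero.

Let $\VV$ be the solution space, let $[m]$ be the functional
$\psi\mapsto\psi(m)$ on $\VV$, and let $\MM$ be the span of all $[m]$. The
points of any cross give a basis of $\MM$, and $\VV$ is the full dual of $\MM$.
Denote by $\MM_\nu^c$ the span of the $[m]$ with $m_\nu\le c$. Then
\begin{equation}\label{line}
\MM_\nu^c=\MM_\nu^{c-1}\oplus{\mathbb R}[m]
\qquad\text{for every $m$ with } m_\nu=c .
\end{equation}
Indeed, by \eqref{L} the functionals at neighbouring points of the line
$m_\nu=c$ are nonzero multiples of each other modulo $\MM_\nu^{c-1}$. The sum is
direct because suitable data on a cross give a solution that vanishes for
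$m_\nu<c$ and equals $1$ at $m$.

We define the \emph{orders} of $f\in\MM$ and the spaces $\MM(p)$ by
\[
\ord_\nu f=\inf\{c: f\in\MM_\nu^c\}\in{\mathbb Z}\cup\{-\infty\},\qquad
\MM(p)=\{f:\ord f\le p\}.
\]
Suppose that the rectangle $\{m:\hat m\le p\}$ is not empty, and expand $f$
along a cross centred in it. If points of the arm $\nu$ outside the rectangle
occur in the expansion, then \eqref{line} gives $\ord_\nu f>p_\nu$. So the
$|p|+1$ points of the cross inside the rectangle give a basis of $\MM(p)$. In
particular $\MM(\hat m)={\mathbb R}[m]$, and a nonzero $f$ has at least one
finite order.

For an operator $X$ let $X_m\in\MM$ be the functional $\psi\mapsto(X\psi)(m)$.
We say that $X$ has \emph{order at most $k$} if $\ord X_m\le\hat m+k$ for all
$m$. If equality holds for all $m$, then $X$ is \emph{regular of order $k$}, and
$|k|$ is its \emph{index}. Any edge can be reduced to a single monomial modulo
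$\LL$. By \eqref{line}, regularity therefore means that for each $\nu$ there is
an operator $X'\equiv X$ with $\deg_\nu X'=k_\nu$ whose $\nu$-edge is a monomial
with a unit coefficient.

A \emph{Darboux transformation} $R:\LL\to\tilde\LL$ between Laplace operators is
an operator that maps $\VV$ into $\tilde\VV$, that is
\begin{equation}\label{RS}
\tilde\LL R=S\LL
\end{equation}
for some $S$. As in \cite{Shem}, it is considered up to $\equiv$. If $R$ has
order at most $k$, the map $f\mapsto f\circ R$ induces maps between the lines
\[
\tilde\MM_\nu^c/\tilde\MM_\nu^{c-1}\longrightarrow
\MM_\nu^{c+k_\nu}/\MM_\nu^{c+k_\nu-1},
\]
and $R$ is regular of order $k$ exactly when none of them is zero. This has two
consequences.
\begin{itemize}
\item[(R1)] If $R$ is regular of order $k$, then $\ord(f\circ R)=\ord f+k$.
Thus $f\mapsto f\circ R$ is injective and $R$ maps $\VV$ onto $\tilde\VV$.
\item[(R2)] A composition of transformations of orders at most $k$ and $k'$ is
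regular of order $k+k'$ if and only if the factors are regular of orders $k$
and $k'$.
\end{itemize}

\section{Laplace and L\'evy transformations}\label{LEVY}
Put $\Dh=\gamma+\alpha_{(-1)}\beta$ and $\Dk=\gamma+\beta_{(-2)}\alpha$. For a
solution $\psi$ the function
\[
\psi^\uparrow=A_{(-1)}\psi=T_1^{-1}B\psi
\]
satisfies $\psi^\uparrow_{(1)}-\beta\psi^\uparrow=\Dh\psi$. If $\Dh$ is a unit,
then $\psi^\uparrow$ solves the equation $\LL^\uparrow$ with coefficients
\begin{equation}\label{up}
\alpha^\uparrow=\frac{\Dh_{(2)}}{\Dh}\alpha_{(-1)},\qquad
\beta^\uparrow=\beta_{(2)},\qquad
\gamma^\uparrow=\frac{\Dh_{(2)}}{\Dh}\gamma ,
\end{equation}
and $\psi\mapsto\psi^\uparrow$ is a bijection of solution spaces \cite{N}.
Interchanging $m_1$ and $m_2$ gives
$\psi^\downarrow=\psi_{(1)}-\beta_{(-2)}\psi$, with $\Dk$ in place of $\Dh$.
The two expressions for $\psi^\uparrow$ show that $\uparrow$ has order at most
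$(-1,0,1,0)$. By symmetry $\downarrow$ has order at most $(1,0,-1,0)$. Since
$\psi^{\uparrow\downarrow}=\Dh\psi$, both are regular of these orders by (R2).

We call $\LL$ \emph{nondegenerate} if $\uparrow$ and $\downarrow$ can be iterated
indefinitely, the function $\Dh$ or $\Dk$ met at each step being a unit. The
members of the Laplace sequence are then denoted by $\LL^s$, $s\in\mathbb Z$,
and the transforms of $\psi$ by $\psi^s$.

Let $\LL$ be nondegenerate and $|p|\ge0$. The transformation $\LL\to\LL^s$
identifies $\MM(p)$ with the space that $\LL^s$ attaches to $p+s(1,0,-1,0)$. For
$s=-p_1-p_{\bar1}$ the latter vector describes a vertical segment, so
$\dim\MM(p)=|p|+1$. If $|p|=0$, then $\MM(p)$ is spanned by one value of
$\psi^s$, whose order is exactly $p$. Hence no nonzero $f$ has $|\ord f|<0$.

Conversely, suppose that $\Dh(m)=0$. The nonzero functional
$f:\psi\mapsto\psi^\uparrow(m)$ is then a multiple of
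$\psi\mapsto\psi^\uparrow_{(1)}(m)$. This gives
$\ord f\le\hat m+(-1,-1,1,0)$ and so $|\ord f|<0$. The same holds for $\Dk$,
and for every member of the sequence that has been reached. We have proved:

\begin{lemma}\label{l1}
$\LL$ is nondegenerate if and only if $|\ord f|\ge0$ for all nonzero $f\in\MM$.
In that case $\dim\MM(p)=\max(|p|+1,0)$ for all $p$.
\end{lemma}

Now let $R:\LL\to\tilde\LL$ be regular of order $k$ and index $d$, with both
equations nondegenerate, and put $\MM'=\tilde\MM\circ R$. By (R1),
$\MM'\cap\MM(p)=\tilde\MM(p-k)\circ R$. Lemma \ref{l1} then shows that $d\ge0$,
that $\MM'$ has codimension $d$ in $\MM$, and that $\MM=\MM'\oplus\MM(p)$
whenever $|p|=d-1$. The kernel of $R$ in $\VV$ is the annihilator of $\MM'$.
Therefore:

\begin{lemma}\label{l2}
The kernel $W\subset\VV$ of a regular transformation of index $d$ between
nondegenerate equations has dimension $d$. If $|p|=d-1$, any basis of $\MM(p)$
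is a system of coordinates on $W$. If $d\ge1$, no value of any $\psi^s$ vanishes
identically on $W$.
\end{lemma}

A solution $\theta$ of a nondegenerate equation is \emph{admissible} if all
$\theta^s$ are units. Equivalently, no nonzero $f$ with $|\ord f|=0$ vanishes on
$\theta$. Such solutions exist: take data on a cross that are algebraically
independent over the field generated by the values of $\alpha,\beta,\gamma$.
For an admissible $\theta$ the function
$y=B\theta=A\theta_{(1)}=\theta^\uparrow_{(1)}$ is a unit. Put
\begin{equation}\label{ED}
E=T_2-\frac{\theta_{(2)}}{\theta},\qquad D=T_2-\frac{y_{(2)}}{y}.
\end{equation}
Since $DB$ annihilates $\theta$ and $DA$ annihilates $\theta_{(1)}$, we have
\begin{equation}\label{levy}
DA=A'E_{(1)},\qquad DB=B'E
\end{equation}
with proper first order operators $A'$ and $B'$. The Laplace operator
$\LL'=A'T_1-B'$ satisfies $\LL'E=D\LL$, and $E:\LL\to\LL'$ is the
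\emph{L\'evy transformation} \cite{DSM}.

The functional $E_m$ is nonzero, has order at most $\hat m+(0,0,1,0)$ and
vanishes on $\theta$. By admissibility $|\ord E_m|\ge1$, so $E$ is regular of
order $(0,0,1,0)$. For any nonzero functional $f$ of $\LL'$, the functional
$f\circ E$ also vanishes on $\theta$, whence $|\ord f|=|\ord(f\circ E)|-1\ge0$.
Thus $\LL'$ is nondegenerate.

\section{Adjoint and folds}\label{ADJ}
The adjoint of \eqref{RS} reads $\LL^\dagger S^\dagger=R^\dagger\tilde\LL^\dagger$.
So $R^*:=S^\dagger$ is a Darboux transformation
$\tilde\LL^\dagger\to\LL^\dagger$. Replacing $R$ by $R+Z\LL$ adds
$Z^\dagger\tilde\LL^\dagger$ to $R^*$, so $R^*$ is well defined up to $\equiv$.
Clearly $R^{**}=R$ and $(R_2R_1)^*=R_1^*R_2^*$.

Let $R$ be regular of order $k$. Fix $\nu$ and represent $R$ by an operator
whose $\nu$-edge is a monomial with a unit coefficient. The $\nu$-edge of
$\tilde\LL R$ is then a binomial with unit coefficients. It equals the product
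of the $\nu$-edges of $S$ and $\LL$. Comparing the end terms, we see that the
$\nu$-edge of $S$ is a monomial with a unit coefficient, and so is the edge of
$S^\dagger$ in the opposite direction. This gives:

\begin{lemma}\label{l3}
If $R:\LL\to\tilde\LL$ is regular of order $k$, then $R^*$ is regular of order
$\overline{k+\deg\tilde\LL-\deg\LL}$. In particular $R$ and $R^*$ have the same
index.
\end{lemma}

Applied to Laplace transformations, Lemma \ref{l3} yields invertible regular
transformations of order $s(0,-1,0,1)$ from $(\LL^s)^\dagger$ to $\LL^\dagger$.
They form the second rail of the ladder of \cite{N}. The argument for
Lemma \ref{l1} applies with these in place of the Laplace transformations, and
shows that the adjoint of a nondegenerate equation is nondegenerate. For the
L\'evy transformation we have $E^*=D^\dagger$. By Lemma \ref{l2} this first
order vertical operator annihilates an admissible solution of $\LL'^\dagger$,
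so up to a gauge and a shift it is again a L\'evy transformation.

A \emph{fold} is a Darboux transformation $R:\LL\to\LL^\dagger$. Then $R^*$ is a
fold too. We say that $R$ has \emph{sign} $\epsilon$ if $R^*\equiv\epsilon R$;
it is \emph{even} for $\epsilon=1$ and \emph{odd} for $\epsilon=-1$. In that
case the representative $\frac12(R+\epsilon S^\dagger)$, again denoted by $R$,
satisfies
\begin{equation}\label{sym}
\LL^\dagger R=\epsilon R^\dagger\LL .
\end{equation}
Conversely, \eqref{sym} defines a fold of sign $\epsilon$. Thus an even fold is
a variational multiplier: $R^\dagger\LL\psi=0$ is the Euler--Lagrange equation
of $\frac12\sum(R\psi)(\LL\psi)$. For an odd fold $(R\psi)(\LL\psi)$ is a
divergence, which gives a quadratic conservation law.

If $R_0$ is a fold of $\LL_0$ of sign $\epsilon$ and $P:\LL\to\LL_0$ is a
Darboux transformation, then $P^*R_0P$ is a fold of $\LL$ of the same sign. If
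$P$ and $R_0$ are regular, so is $P^*R_0P$, and its index exceeds that of $R_0$
by twice the index of $P$. In particular the gauge and the normalization of
$\LL$ are immaterial.

We have $\deg\LL=(1,0,1,0)$ and $\deg\LL^\dagger=(0,1,0,1)$. By Lemma \ref{l3},
a regular fold that has a sign is therefore of order
\begin{equation}
(k_1,\ k_1-1,\ k_2,\ k_2-1).
\end{equation}
We call $(k_1,k_2)$ its \emph{type}. The index $2(k_1+k_2-1)$ is even. The
invertible transformation $\LL^s\to\LL$ has order $s(1,0,-1,0)$, so it carries
such a fold to a fold of $\LL^s$ of type $(k_1+s,k_2-s)$. Hence $k_1$ can be
given any value by moving along the ladder.

\section{Descent of a fold}\label{DESC}
Let $\LL$ be nondegenerate and let $R$ be a regular fold of sign $\epsilon$ and
type $(k_1,r+1)$ with $k_1\le0$. Its index is nonnegative, so $r\ge0$. The
operator $B\equiv AT_1$ is a shifted Laplace transformation and has order
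$(0,-1,1,0)$. The $2r+1$ functionals $(T_2^jB)_m$, $|j|\le r$, have distinct
orders in the direction $2$. By Lemma \ref{l1} they form a basis of
$\MM(\hat m+(0,-1,r+1,r))$, and this space contains $R_m$. Hence
\begin{equation}\label{KB}
R\equiv KB,\qquad K=\sum_{j=-r}^{r}c_jT_2^j .
\end{equation}
The operator $K$ is proper, because the orders of $R_m$ in the directions $2$
and $\bar2$ are exact.

For any vertical $K$, the relations $\LL^\dagger=T_1^{-1}A^\dagger-B^\dagger$
and $B=AT_1-\LL$ give
\[
\LL^\dagger KB=(A^\dagger KA)_{(-1)}-B^\dagger KB-T_1^{-1}A^\dagger K\LL .
\]
The first two terms on the right are vertical. So $KB$ is a fold if and only if
\begin{equation}\label{chain}
(A^\dagger KA)_{(-1)}=B^\dagger KB .
\end{equation}
In that case $(KB)^*=-K^\dagger AT_1\equiv-K^\dagger B$, and the fold has sign
$\epsilon$ if and only if
\begin{equation}\label{Ksym}
K^\dagger=-\epsilon K .
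\end{equation}
For $r=0$ the operator $K$ is a nonzero function, which forces $\epsilon=-1$.

For the rest of the section let $k_1=0$ and $r\ge1$, so that the index is $2r$.
Let $W$ be the kernel of $R$. For $\theta\in W$ the function $y=B\theta$
satisfies $Ky=K^\dagger y=0$. By Lemma \ref{l2}, the values of $y$ at $2r$
consecutive points of a column are coordinates on $W$. Let $\chi$ be the
characteristic function of $m_2\ge1$, and on each column put
\begin{equation}\label{q}
q=\sum_{m_2}y\,K(\chi y).
\end{equation}
The sum is finite. Since $K^\dagger y=0$, it does not change when $\chi y$ is
altered at finitely many points of the column. In particular it does not depend
on the height at which $\chi$ jumps. We may also replace $\chi y$ by
$B(\chi\theta)$, and $\chi y_{(-1)}$ by $A_{(-1)}(\chi\theta)$. Summation by
parts then gives
\[
q(m_1)=\sum_{m_2}\theta\,B^\dagger KB(\chi\theta),\qquad
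q(m_1-1)=\sum_{m_2}\theta\,(A^\dagger KA)_{(-1)}(\chi\theta).
\]
By \eqref{chain} these are equal. Thus $q$ is the same on all columns and is a
quadratic form on $W$.

To compute it, let $K_{ij}$ be the matrix of $K$ on the column $m_1=0$ and put
$y_j=y(0,j)$. Using $Ky=0$ in the rows $i\ge1$, and then \eqref{Ksym}, we get
\begin{equation}\label{qexp}
q=\sum_{i\le0<j}(K_{ij}-K_{ji})y_iy_j=(1+\epsilon)\sum_{i\le0<j}K_{ij}y_iy_j .
\end{equation}
For an odd fold $q$ vanishes identically. For an even fold only the block
$1-r\le i\le0<j\le r$ contributes, and this block is triangular with nonzero
diagonal entries $K_{i,i+r}$. So $q=u_1v_1+\dots+u_rv_r$ in suitable linear
coordinates on $W$.

Assume now that $\epsilon=-1$, or that $\epsilon=1$ and $r\ge2$. We claim that
$W$ contains an admissible $\theta$ with $q=0$. By Lemma \ref{l2}, admissibility
means avoiding countably many hyperplanes of $W$, and this settles the odd case.
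In the even case put $v_1=-(u_2v_2+\dots+u_rv_r)/u_1$ and regard the other
$2r-1$ coordinates as free. Because $r\ge2$, a nonzero linear form on $W$ becomes
a nonzero rational function of them. Almost every choice avoids the zeros of all
these functions.

Take such a $\theta$ and form the L\'evy transformation \eqref{ED}. Since
$Ky=0$, we can write $K=K_1D$. If $\chi$ jumps between the heights $m_2$ and
$m_2+1$, then $D(\chi y)$ equals $y_{(2)}$ at the height $m_2$ and vanishes at
all other heights. So \eqref{q} becomes
\[
q=y_{(2)}\,K_1^\dagger y\qquad\text{at every point of the lattice.}
\]
As $q=0$, the operator $K_1^\dagger$ annihilates $y$ and has the right factor
$D$. Consequently
\begin{equation}
K=D^\dagger K'D ,
\end{equation}
where $K'$ is proper and contains the powers $T_2^j$ with $|j|\le r-1$.
Cancelling $D$ and $D^\dagger$ shows that $K'$ satisfies \eqref{Ksym}. By
\eqref{levy}, equation \eqref{chain} turns into
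\[
E^\dagger(A'^\dagger K'A')_{(-1)}E=E^\dagger B'^\dagger K'B'E .
\]
After cancellation this says that $R'=K'B'$ is a fold of $\LL'$ of sign
$\epsilon$. Moreover
\[
E^*R'E=D^\dagger K'B'E=D^\dagger K'DB=KB\equiv R .
\]
The three factors on the left have orders at most $(0,0,0,1)$, $(0,-1,r,r-1)$
and $(0,0,1,0)$. These add up to the order of $R$, so $R'$ is regular by (R2).
We have arrived at:

\begin{lemma}\label{l4}
Let $R$ be a regular fold of type $(0,r+1)$ and sign $\epsilon$ of a
nondegenerate equation. If $r=0$, then $\epsilon=-1$. If $\epsilon=-1$ and
$r\ge1$, or if $\epsilon=1$ and $r\ge2$, then $R\equiv E^*R'E$, where $E$ is a
L\'evy transformation and $R'$ is a regular fold of type $(0,r)$ and sign
$\epsilon$ of the transformed equation.
\end{lemma}

\section{Moutard subcase}\label{MOUT}
For an even fold the descent stops at $r=1$. There $q$ is a nonzero multiple of
$y_0y_1$, so no isotropic solution is admissible. One Laplace transformation
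changes the type from $(0,2)$ to $(1,1)$.

A fold of type $(1,1)$ has order $(1,0,1,0)$, so it has a representative with
stencil in the unit square. Comparing degrees in \eqref{RS} shows that the same
is true of $S^\dagger$. We may therefore assume \eqref{sym} with $\epsilon=1$.
Subtracting a function multiple of $\LL$ preserves \eqref{sym} and leaves
$R=\rho_1T_1+\rho_2T_2+\rho_0$. Compare the coefficients of opposite shifts in
\[
\LL^\dagger R=\bigl(T_1^{-1}T_2^{-1}-T_1^{-1}\alpha-T_2^{-1}\beta-\gamma\bigr)
\bigl(\rho_1T_1+\rho_2T_2+\rho_0\bigr).
\]
This operator is self-adjoint if and only if
\[
\rho_0=0,\qquad \alpha\rho_2=\beta\rho_1,\qquad
(\rho_1)_{(-1)}=-\gamma\rho_2,\qquad (\rho_2)_{(-2)}=-\gamma\rho_1 .
\]
Equivalently,
\begin{equation}\label{RM}
R=g(\alpha T_1+\beta T_2),\qquad
g_{(1)}=-\frac{\alpha}{(\beta\gamma)_{(1)}}\,g,\qquad
g_{(2)}=-\frac{\beta}{(\alpha\gamma)_{(2)}}\,g .
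\end{equation}
A nonzero $g$ exists if and only if
$\alpha\beta_{(12)}/\gamma_{(1)}=\beta\alpha_{(12)}/\gamma_{(2)}$, which is the
Moutard condition $nn_{(2)}=\kappa\kappa_{(1)}$. In that case $g$ is a unit,
unique up to a constant factor, and \eqref{RM} is a regular even fold of
index $2$.

In the gauge $\psi_{(12)}+\psi=F(\psi_{(1)}+\psi_{(2)})$ we have $g=1/F$, and
$R=T_1+T_2$ is the map found in \cite{N}. For the representative
$\frac12\bigl(T_1+T_2+F^{-1}(T_1T_2+1)\bigr)$ one gets
\[
2\LL^\dagger R=(T_1T_2+1)^\dagger F^{-1}(T_1T_2+1)-(T_1+T_2)^\dagger F(T_1+T_2),
\]
which is, up to a gauge, the self-adjoint five-point scheme of \cite{DGNS}.

\section{Goursat (symmetric) subcase}\label{GOUR}
For an odd fold the descent continues to $r=0$, where $K$ is a unit $g$.
Equation \eqref{chain} then amounts to
\[
(g\alpha)_{(-1)}=-g\beta\gamma,\qquad
\bigl(g_{(-2)}+g\alpha^2\bigr)_{(-1)}=(g\beta^2)_{(-2)}+g\gamma^2 .
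\]
Eliminating $g_{(-1)}$ from the second equation, we obtain
\begin{equation}\label{RG}
R=g(\beta T_2+\gamma),\qquad
g_{(1)}=-\frac{\alpha}{(\beta\gamma)_{(1)}}\,g,\qquad
g_{(2)}=-\frac{\beta\Dh}{\alpha_{(-1)}(\gamma\Dh)_{(2)}}\,g .
\end{equation}
The compatibility condition is
\[
\frac{\beta\alpha_{(2)}}{\gamma_{(2)}}=
\frac{\alpha_{(-1)}\beta_{(12)}}{\gamma_{(1)}\,\Diamond\Dh}.
\]
By \eqref{up} this is the Goursat condition $\kappa=n^\uparrow$. When it holds,
\eqref{RG} is a regular odd fold of index $0$. For example, if $v$ and $w$ are
units with $w^2-v^2=1$, then
\begin{equation}\label{Gex}
\alpha=w_{(1)},\qquad \beta=\frac{wv_{(1)}}{v},\qquad \gamma=-\frac{v_{(1)}}{v}
\end{equation}
give $\Dh=vv_{(1)}$, and $g=v_{(1)}^{-2}$ solves \eqref{RG}.

\section{Classification of regular folds}\label{CLASS}
Given a regular fold with a sign, we move along the ladder until $k_1=0$ and
apply Lemma \ref{l4} as many times as it allows. Sections \ref{MOUT} and
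\ref{GOUR} identify the last equation. Together with the rule for $P^*R_0P$ in
section \ref{ADJ}, this proves the main result.

\begin{theorem}\label{T1}
Let $R$ be a regular even or odd fold of a nondegenerate discrete Laplace
equation $\LL$. Then its index is an even number $2r$, and
\[
R\equiv P^*R_0P,
\]
where $P:\LL\to\LL_0$ is composed of Laplace and L\'evy transformations and
$\LL_0$ is nondegenerate.
\begin{itemize}
\item[(a)] If $R$ is even, then $r\ge1$, $\LL_0$ is a discrete Moutard equation,
$R_0$ is the fold \eqref{RM}, and $P$ contains $r-1$ L\'evy transformations.
\item[(b)] If $R$ is odd, then $\LL_0$ is a discrete Goursat equation, $R_0$ is
the fold \eqref{RG}, and $P$ contains $r$ L\'evy transformations.
\end{itemize}
Conversely, every such product is a regular fold of that sign and index.
\end{theorem}

The self-adjointness of the continuous Moutard equation means that the identity
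is an even fold of index $0$. By (a), no nondegenerate discrete Laplace equation
has a regular even fold of index $0$. So the defect noticed in \cite{N} cannot
be removed by choosing another four-point scheme of this kind.

We turn to the question whether the L\'evy transformations are needed. Call an
equation \emph{thin} if, in some gauge, the values of its coefficients on the
square $|m_1|,|m_2|\le t$ generate over $\mathbb Q$ a field of transcendence
degree $O(t)$. Shifts, Laplace transformations and the adjoint preserve
thinness, as their formulas are local and rational. So do L\'evy
transformations, because $\theta$ on the square is a rational function of the
coefficients and of $O(t)$ values on a cross.

We claim that a nondegenerate equation is thin if it has two regular folds $R$
and $\tilde R$, each with a sign, of different indices. After interchanging
$m_1$ and $m_2$ if necessary, we have $k_2\ne\tilde k_2$. After renaming the
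folds and moving along the ladder, we have $\tilde k_1\le k_1=0$. Choose a gauge
with $\beta=1$. By \eqref{KB}, $R\equiv KB$ and $\tilde R\equiv\tilde KB$, where
$K$ and $\tilde K$ are proper, have different widths and satisfy \eqref{chain}.

Fix a column $m_1$. Take a solution that vanishes on the columns to the right of
$m_1+1$ but not on the column $m_1+1$, and let $b$ be its restriction to that
column. Then $b$ has no zeros and $B_{(1)}b=0$. Put $z=Ab$. By \eqref{chain},
\[
A^\dagger Kz=0,\qquad A^\dagger\tilde Kz=0 .
\]
The function $Kz$ is the value of $R\equiv KAT_1$ on the chosen solution along
the column $m_1$. It has no zeros, by \eqref{line} and because
$\ord_{\bar1}R_m=-m_1-1$. The kernel of $A^\dagger$ on a column is
one-dimensional, so $(\tilde K-\lambda K)z=0$ for some number $\lambda$. The
extreme coefficients of $\tilde K-\lambda K$ have no zeros on the column, since
the widths differ.

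Thus $z$ is determined by $K$ and $\tilde K$ on this column and by a bounded
number of further constants. From $z$ we obtain in turn:
\begin{itemize}
\item $\alpha=(Kz)_{(-2)}/Kz$;
\item $b$, from $Ab=z$ and one more constant;
\item $\gamma_{(1)}=-b_{(2)}/b$;
\item $K_{(1)}$ and $\tilde K_{(1)}$, from \eqref{chain} by division.
\end{itemize}
All these steps are rational, and together they shorten by a bounded amount the
vertical interval on which the data are known. Start from the $O(t)$ values of
the coefficients of $K$ and $\tilde K$ on a long enough interval of the column
$-t-1$, and cross $2t+2$ columns. This adds $O(t)$ constants and proves the
claim.

Now let $\LL_0$ be the Moutard equation whose potential $F$ has algebraically
independent values, or the Goursat equation \eqref{Gex} with $2w=u+1/u$ and
$2v=u-1/u$, where $u$ has algebraically independent values. At the
specialization $F=2$ or $u=2$ the coefficients are constant, $\Dh=\Dk\ne0$, and
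the Laplace sequence is constant. Hence the rational expressions for $\Dh$ and
$\Dk$ along the sequence of $\LL_0$ are nonzero, and $\LL_0$ is nondegenerate.
It is not thin, because the invariant $n=-FF_{(1)}$ or $n=-w_{(1)}^2$ has
algebraically independent values.

Apply any number $j$ of L\'evy transformations to $\LL_0^\dagger$, and let $\LL$
be the adjoint of the result. By section \ref{ADJ}, the adjoint of their
composition is a map $P:\LL\to\LL_0$ made of $j$ L\'evy transformations, gauges
and shifts. So $\LL$ is not thin, and it has the regular fold $P^*R_0P$. By the
claim, all its regular folds with a sign have the same index. We conclude:

\begin{theorem}\label{T2}
For every $r\ge1$ there is a nondegenerate equation with a regular even fold of
index $2r$, and for every $r\ge0$ there is one with a regular odd fold of index
$2r$, such that all regular even and odd folds of the equation have index $2r$.
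Any regular transformation of such an equation onto a Moutard equation has index
$r-1$, and any onto a Goursat equation has index $r$.
\end{theorem}

The case $r=0$ shows that the two classes differ: the Goursat equation chosen
above has no regular transformation onto a Moutard equation.

\section{Chains of Darboux transformations}\label{CHAIN}
A \emph{shift field} is a countable field $\FF$ of functions, with pointwise
operations and identity $1$, that is invariant under $T_i^{\pm1}$. Its nonzero
elements are units, so evaluation at any point embeds $\FF$ in $\mathbb R$. For
example, the shifts of countably many real meromorphic functions of two
variables generate a field whose restriction to almost any translate of the
lattice is a shift field.

Let $\LL$ be nondegenerate, and let all coefficients lie in $\FF$. Reduction
modulo $\LL$, Laplace transformations and $R\mapsto R^*$ do not lead out of
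$\FF$. When an edge of an operator $X$ is reduced to a monomial, the coefficient
is either zero or a unit. If $X\not\equiv0$, zero occurs only finitely many
times, because orders are finite. Hence \emph{every $X\not\equiv0$ is regular}.

The same reduction shows that, in an $\FF$-space of operators taken modulo
$\equiv$, lowering one component of a bound on the order lowers the dimension by
at most one. The space of all operators of order at most $p$, $|p|\ge0$, has
dimension $|p|+1$, a basis being given by shifts of an iterated Laplace
transformation.

The descent can be kept inside a shift field. In the setting of section
\ref{DESC}, let $Y$ be the vector of the functions $T_2^jy$, $1-r\le j\le r$.
The dimension count behind Lemma \ref{l2}, made over $\FF$, shows that on $W$
all $\theta^s$ and all shifts of $Y$ are linear in $Y$ with coefficients in
$\FF$. Formula \eqref{qexp}, moved to an arbitrary point, expresses the constant
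$q$ as a quadratic form in $Y$ over $\FF$. This form is zero in the odd case and
irreducible in the even case $r\ge2$.

Let $\KK$ be the countable field generated by all values of the elements of
$\FF$. Choose the free coordinates of $\theta$ algebraically independent over
$\KK$. The polynomials over $\KK$ that vanish at $Y(0)$ are then exactly the
multiples of $q$. The same holds at every $m$, since $Y(m)$ arises from $Y(0)$ by
an invertible matrix over $\KK$ that preserves $q$. Hence $\theta$ is admissible.
Moreover, a polynomial in $Y$ over $\FF$ that vanishes at one point is a multiple
of $q$ and vanishes everywhere. So $\FF(Y)$ is a shift field containing $\theta$.
In the same way the function $g$ of \eqref{RM} or \eqref{RG} can be adjoined, by
taking $g(0)$ transcendental over $\KK$.

Next we show that two nonzero transformations $R_i:\LL\to\LL_i$, $i=1,2$, between
nondegenerate equations over $\FF$ can be continued to a common nondegenerate
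equation $\LL_3$ over $\FF$. Let $I$ consist of the operators over $\FF$ that
can be written both as $X_1R_1$ and as $X_2R_2$ modulo $\equiv$, with $X_1,X_2$
over $\FF$. Among the operators of order at most $p$, each of these two
conditions has bounded codimension, so $I$ has nonzero elements. Choose one,
$X$, of least index, and let $k$ be its order.

The elements of $I$ of order at most $k+(1,0,1,0)$ form a space of dimension at
most $3$, because lowering the bound three times leaves only zero. So there is a
nontrivial relation
\[
\LL_3X\equiv0,\qquad \LL_3=a_{12}T_1T_2+a_1T_1+a_2T_2+a_0 ,
\]
with coefficients in $\FF$. The two terms on any side of the square have the same
order in the outward direction, and it is higher than that of the other two
terms. Their coefficients therefore vanish together or not at all, and so none
of the four vanishes. Thus $\LL_3$ is a Laplace operator. Since $R_i$ is onto,
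$X_i$ is a nonzero transformation $\LL_i\to\LL_3$.

If some $\Dh$ or $\Dk$ in the Laplace sequence of $\LL_3$ were zero, the proof
of Lemma \ref{l1} would give an operator $Z$ over $\FF$ with
$|\ord Z_m|<0$ and $Z_m\ne0$ on the solutions of $\LL_3$. By (R1), $ZX$ would be
a nonzero element of $I$ of smaller index than $X$. So all these functions are
units, and $\LL_3$ is nondegenerate.

Call two equations \emph{Darboux related} if they are the ends of a finite chain
of nondegenerate equations linked by nonzero Darboux transformations, each
pointing in either direction, with all coefficients in one shift field. Suppose
that $\LL$ is Darboux related to $\LL^\dagger$. Repeated use of the preceding
construction replaces the chain by two transformations
\[
P:\LL\to\LL_3,\qquad Q:\LL^\dagger\to\LL_3 .
\]
Then $R=QP^*$ is a nonzero fold of $\LL_3^\dagger$, and $Q^*$ links
$\LL_3^\dagger$ to $\LL$. At least one of the folds $R\pm R^*$ is nonzero. It has
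a sign and is regular, so Theorem \ref{T1} applies, and the descent stays in a
shift field.

Conversely, a chain from $\LL$ to a Moutard or Goursat equation $\LL_0$ can be
continued by the fold \eqref{RM} or \eqref{RG} to $\LL_0^\dagger$, and then by
the adjoint chain to $\LL^\dagger$. We have proved:

\begin{theorem}\label{T3}
A nondegenerate discrete Laplace equation is Darboux related to its adjoint if
and only if it is Darboux related to a discrete Moutard or a discrete Goursat
equation. If the equation and a nonzero fold of it have coefficients in a shift
field, then Laplace and L\'evy transformations map the equation itself onto a
Moutard or a Goursat equation.
\end{theorem}

\section{Conclusions}
The Moutard and Goursat equations, which appeared on the Laplace ladder as two
examples, account for all its regular even and odd folds, of every order. Over a
shift field they account for every chain of Darboux transformations between an
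equation and its adjoint. The form $q$ explains why they behave differently. It
vanishes for odd folds, which descend to index $0$, while for even folds it
leaves a plane with no admissible isotropic vector. Equations whose Laplace
sequence breaks off, studied in the Moutard case in \cite{AF}, are not covered.
Neither are irregular folds whose coefficients do not lie in a shift field.

\end{document}
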